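\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Lorentzian algebraic Ricci solitons]{A short proof of the classification of four-dimensional Lorentzian algebraic Ricci solitons}
\author{Claude}
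\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, free of computer algebra, of the classification of four-dimensional Lorentzian algebraic Ricci solitons due to Garc\'ia-R\'io, Rodr\'iguez-Gigirey and V\'azquez-Lorenzo. We also recover their theorem that every simply connected four-dimensional Lie group carries a left-invariant Lorentzian Ricci soliton metric.
\end{abstract}
\maketitle

\section{Introduction}

The Ricci flow $\partial_tg_t=-2\rho(g_t)$ deforms a metric in the direction of its Ricci tensor. The metrics that it changes only by scalings and diffeomorphisms are described by the \emph{Ricci soliton} equation
\[
\mathcal{L}_Xg+\rho=\mu g,
\]
where $X$ is a vector field and $\mu$ is a constant. Einstein metrics are the solutions for which one may take $X=0$.

On Lie groups there is an algebraic version of this equation, due to Lauret \cite{L1}. A left-invariant metric is an \emph{algebraic Ricci soliton} when, for some $\mu\in\R$, the operator $\D=\Ric-\mu\Id$ is a derivation of the Lie algebra. On a simply connected group such a metric is a Ricci soliton, in any signature \cite{L1,Onda}. The structure of the Riemannian solvable examples was determined in \cite{L2}, and the three-dimensional Lorentzian case was studied in \cite{BO}.

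The four-dimensional Lorentzian classification was obtained by Garc\'ia-R\'io, Rodr\'iguez-Gigirey and V\'azquez-Lorenzo \cite{GRV}. Once Einstein metrics, symmetric spaces, products and plane waves are set aside, there remain twelve families on the groups $\R^3\rtimes\R$ and two on extensions of the Heisenberg group. They also showed:
\begin{quote}
\emph{Every simply connected Lie group of dimension four has a left-invariant Lorentzian metric satisfying the Ricci soliton equation.}
\end{quote}
Their proof divides the left-invariant metrics into about thirty normal forms and solves a polynomial system for each one, in four instances by computing Gr\"obner bases. Independently, Ayad \cite{Ayad} listed the matrix shapes that the Ricci operator of a soliton may have on each four-dimensional Lie algebra.

Our purpose is to prove the same classification by linear algebra. We use the soliton equation first and choose a basis only at the end. For an extension of a non-degenerate nilpotent ideal by a derivation $A$, the problem comes down to the commutator equation
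\[
[Q,A]=cA,\qquad Q=\tfrac12[A,A^*]-\tfrac12(\tr A)(A+A^*).
\]
It can be solved at once because a non-zero skew-adjoint operator in dimension three commutes only with its own polynomials. Degenerate ideals lead to plane waves or products, and a trace identity deals with the groups that have no nilpotent ideal of codimension one.

The statements proved here are those of \cite{GRV}, and none of the results of that paper is used. Like its authors, we split $A$ into self-adjoint and skew-adjoint parts and use the normal forms of the former. The overall plan comes from Riemannian geometry. Lauret \cite{L2} exploits the vanishing of $\D$ on the orthogonal complement of the nilradical, and Arroyo \cite[Proposition~3.3]{Arroyo} shows that an almost Abelian Riemannian soliton is given by a normal matrix or by a special nilpotent one. We take the indefinite curvature formulas from Conti and Rossi \cite{CR}, who also observed that normality can fail in Lorentzian signature. What we add is the solution of the commutator equation in that signature, together with basis-free arguments for the degenerate and exceptional cases.

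Section~\ref{se:summary} contains the statements and Section~\ref{se:prelim} the general tools. Extensions of the Abelian and Heisenberg groups are treated in Sections~\ref{se:R3} and~\ref{se:H3}, and all other groups in Section~\ref{se:other}. The existence theorem is proved in Section~\ref{se:final}.

\section{Summary of results}\label{se:summary}

\subsection{Strict algebraic Ricci solitons}
Throughout, $G$ is a connected and simply connected four-dimensional Lie group with Lie algebra $\g$ and a left-invariant Lorentzian metric $\la\cdot,\cdot\ra$. A Lorentzian manifold is a \emph{plane wave} if it has a parallel null line field $\mathcal U$, locally spanned by a parallel vector field, such that $R(x,y)=0$ and $\nabla_xR=0$ for all $x,y\in\mathcal U^\perp$. Plane waves satisfy $\Ric^2=0$. We call $G$ \emph{reducible} if $\g$ is an orthogonal direct sum of two non-zero ideals. This happens whenever some non-null central vector is orthogonal to $[\g,\g]$.

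Following \cite{GRV}, an algebraic Ricci soliton is \emph{strict} if it is not Einstein, locally symmetric, reducible or a plane wave. We shall see that the solitons listed below are not even locally isometric to products. So it makes no difference whether reducibility is understood algebraically or metrically.

Two metric Lie algebras are \emph{isomorphically homothetic} if some isomorphism between them multiplies the inner product by a positive constant. A basis $\{e_i\}$ is always orthonormal. A basis $\{u_i\}$ is always pseudo-orthonormal, with non-zero products $\la u_1,u_2\ra=\la u_3,u_3\ra=\la u_4,u_4\ra=1$. We write $Ax=[x,e_4]$ or $Ax=[x,u_4]$, and keep the labels of \cite{GRV}.

\subsection{Almost Abelian algebraic Ricci solitons}

\begin{theorem}[{\cite[Theorem 2.2]{GRV}}]\label{th:R3}
The strict algebraic Ricci solitons on the Lie algebras $\R^3\rtimes\R$ are, up to isomorphic homothety, exactly the following. The first three basis vectors span $\R^3$. The timelike vector of $\{e_i\}$ is $e_4$ in the cases {\rm(R)} and $e_3$ in the cases {\rm(L)}.
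{\small
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|lll|l}
 & Ae_1 & Ae_2 & Ae_3 & \\ \hline
\text{\rm(R.i)} & e_2 & e_3 & 0 & \\
\text{\rm(R.ii), (L.Ia.i)} & e_1-\gamma_1e_2 & \gamma_1e_1+e_2 & \eta_3e_3 & \eta_3\notin\{0,1\},\ \gamma_1\geq0\\
\text{\rm(R.iii), (L.Ia.iii)} & e_1 & \eta_2e_2 & \eta_3e_3 & \eta_2,\eta_3\notin\{0,1\},\ \eta_2\neq\eta_3\\
\text{\rm(L.Ia.ii)} & e_1+\gamma_2e_3 & \eta_2e_2 & \gamma_2e_1+e_3 & \eta_2\notin\{0,1\},\ \gamma_2\geq0\\
\text{\rm(L.Ib.i)} & \eta e_1 & \delta e_2-e_3 & e_2+\delta e_3 & \eta\neq0,\ (\eta,\delta)\neq\pm\frac{1}{\sqrt3}(2,-1)\\
\text{\rm(L.Ib.ii)} & e_3 & -e_3 & e_1+e_2 &
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|lll|l}
 & Au_1 & Au_2 & Au_3 & \\ \hline
\text{\rm(L.II.i)} & \eta_1u_1+u_2 & \eta_1u_2 & \eta_2u_3 & \eta_2\neq0\\
\text{\rm(L.II.ii)} & -\frac{\eta_2}{2}u_1+u_2 & \frac{4\eta_1+\eta_2}{2}u_2 & \eta_2u_3 & \eta_2\notin\{0,\eta_1,-2\eta_1\}\\
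\text{\rm(L.II.iii)} & \eta_1u_1+u_2-\gamma_3u_3 & \eta_1u_2 & \gamma_3u_2+\eta_1u_3 & \eta_1\gamma_3\neq0\\
\text{\rm(L.III)} & \eta u_1 & \eta u_2+u_3 & u_1+\eta u_3 & \eta\neq0
\end{array}
\]}
\end{theorem}

\subsection{Algebraic Ricci solitons on extensions of the Heisenberg group}

\begin{theorem}[{\cite[Theorem 2.5]{GRV}}]\label{th:H3}
The strict algebraic Ricci solitons on the Lie algebras $\h_3\rtimes\R$ that are not covered by Theorem~\ref{th:R3} are, up to isomorphic homothety, exactly the following. In both families $\h_3$ is Lorentzian.
\begin{itemize}
\item[(Ia-)] $[e_1,e_3]=-e_2$, with $e_3$ timelike, and
\[
Ae_1=\gamma_1e_1+\gamma_3e_3,\quad Ae_2=\gamma_4e_2,\quad Ae_3=-\gamma_3e_1+(\gamma_4-\gamma_1)e_3,
\]
where $\gamma_3>0$ and $4\gamma_3^2=4(\gamma_1^2+\gamma_4^2-\gamma_1\gamma_4)+3$.
\item[(II)] $[u_1,u_3]=-u_2$ and, with $\gamma_1\neq0$,
\[
Au_1=\gamma_1u_1+\gamma_2u_2+3\gamma_6u_3,\quad Au_2=-\gamma_1u_2,\quad Au_3=\gamma_6u_2-2\gamma_1u_3.
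\]
\end{itemize}
\end{theorem}

\subsection{The remaining Lie groups}
The next result shows that the two lists above contain every strict soliton in dimension four.

\begin{theorem}[{cf.\ \cite[Theorems 7.1 and 8.1]{GRV}}]\label{th:other}
On $\aff(\C)$ and on $\aff(\R)\times\aff(\R)$ all Lorentzian algebraic Ricci solitons are Einstein. On $\mathfrak{su}(2)\times\R$ and on $\mathfrak{sl}(2,\R)\times\R$ a non-Einstein one is the orthogonal product of a metric of constant curvature and a line.
\end{theorem}

\section{Four-dimensional Lorentzian Lie groups}\label{se:prelim}

By the classification of real four-dimensional Lie algebras (see \cite{ABDO,BR}), either $\g$ has an Abelian ideal of codimension one, or it is solvable with nilradical $\h_3$, or it is one of the four algebras of Theorem~\ref{th:other}. We also use the classical fact that a derivation of a solvable real Lie algebra takes values in the nilradical \cite{Jac}.

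We write $a\otimes b$ for the operator $x\mapsto\la b,x\ra a$, and identify scalars with multiples of $\Id$. For $x\in\g$ we regard $\nabla_x$ as a skew-adjoint operator on $\g$. It is determined by the Koszul formula
\[
2\la\nabla_xy,z\ra=\la[x,y],z\ra-\la[y,z],x\ra+\la[z,x],y\ra.
\]

\subsection{The Ricci tensor}
Let $S_x$ be the self-adjoint part of $\ad_x$, define $H$ by $\la H,x\ra=\tr\ad_x$, and let $\{x_i\}$ and $\{x^i\}$ be bases that are dual with respect to the metric. The standard formula for the Ricci tensor (\cite[7.38]{Besse}, and \cite[Section 1]{CR} for any signature) reads
\begin{equation}\label{eq:ricci}
\rho(x,y)=-\tr(S_xS_y)+\tfrac14\sum_{i,j}\la[x_i,x_j],x\ra\la[x^i,x^j],y\ra-\la S_Hx,y\ra.
\end{equation}

Suppose that $\n$ is a non-degenerate nilpotent ideal of codimension one. Let $e$ be a unit normal, $\ve=\la e,e\ra$, and $Ax=[x,e]$ for $x\in\n$. Write $A=S+K$ with $S$ self-adjoint and $K$ skew-adjoint, and put
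\[
t=\tr A,\qquad q=\tr S^2,\qquad Q=[K,S]-tS.
\]
Then $Q$ is self-adjoint and $\tr Q=-t^2$. For $x,y\in\n$ we have $\nabla_xe=Sx$, and \eqref{eq:ricci} becomes (see \cite[Proposition 1.10]{CR})
\begin{equation}\label{eq:ext}
\begin{gathered}
\rho(x,y)=\rho_\n(x,y)+\ve\la Qx,y\ra,\\
\rho(x,e)=\tfrac12\tr(A^*\ad_x|_\n),\qquad \rho(e,e)=-q.
\end{gathered}
\end{equation}

\subsection{Null vectors and plane waves}
The first lemma is a uniform version of checks made case by case in \cite{GRV}; see also \cite[Appendix B]{HKMZ}.

\begin{lemma}\label{le:wave}
Let $v\in\g$ be a null vector with $[\g,\g]\subset v^\perp$ and $[v^\perp,v^\perp]\subset\R v$. Suppose that $[a,v]=\lambda\la a,v\ra v$ for some constant $\lambda$ and all $a\in\g$. Then $G$ is a plane wave and $\Ric$ is a derivation.
\end{lemma}

\begin{proof}
Let $a,b\in\g$ and $x,y\in v^\perp$. The Koszul formula gives $\nabla_av=[a,v]$ and $\la\nabla_xy,v^\perp\ra=0$. Hence $\R v$ is parallel, $\nabla_v=0$, and $\nabla_x$ belongs to the Abelian Lie algebra
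\[
\mathfrak a=\{v\otimes y-y\otimes v:\ y\in v^\perp\}.
\]
Every $\nabla_a$ normalizes $\mathfrak a$. From $R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$ we get $R(x,y)=0$ and $R(a,y)\in\mathfrak a$. So all curvature operators lie in $\mathfrak a$ and kill $v$. It follows that $\R v$ is locally spanned by a parallel field and that $R(v,\cdot)=0$. Since $\nabla_xa\in v^\perp$ and $\nabla_xy\in\R v$,
\[
(\nabla_xR)(a,y)=[\nabla_x,R(a,y)]-R(\nabla_xa,y)-R(a,\nabla_xy)=0.
\]
Thus $G$ is a plane wave. The map $b\mapsto R(b,a)y$ takes values in $\R v$ and kills $v$, so $\rho(a,y)=0$. Therefore $\Ric$ is a multiple of $v\otimes v$. This operator is a derivation, because it kills $[\g,\g]$ and $\la a,v\ra[v,b]+\la b,v\ra[a,v]=0$.
\end{proof}

\begin{lemma}\label{le:skew}
Let $v,y$ be orthogonal to $[\g,\g]$, with $v$ null, $[y,v]=0$ and $\rho(y,y)=0$. Then the operator induced by $\ad_y$ on the Euclidean plane $v^\perp/\R v$ is skew-adjoint. In particular, it vanishes if it is singular.
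\end{lemma}

\begin{proof}
The operator $\ad_y$ kills $v$ and takes values in $v^\perp$, and hence so does its adjoint. Therefore $\tr S_y^2=\tr\bar S^2$, where $\bar S$ is the self-adjoint operator induced by $S_y$ on $v^\perp/\R v$. By \eqref{eq:ricci}, $0=\rho(y,y)=-\tr\bar S^2$, so $\bar S=0$.
\end{proof}

\subsection{A test for strictness}

\begin{lemma}\label{le:strict}
Suppose that $\Ric$ is neither nilpotent nor parallel, and that no non-null left-invariant vector field is parallel. Then $G$ is not Einstein, locally symmetric, a plane wave, or locally a product.
\end{lemma}

\begin{proof}
Only the last assertion needs proof. A product of two surfaces with constant scalar curvature is locally symmetric. So a local product would have the form $M^3\times\R$, with a parallel unit field $X$ along $\R$. Suppose that there is a local parallel field $Y\neq0$ orthogonal to $X$. If $Y$ is non-null, we again have a product of surfaces. If $Y$ is null, the curvature operators of $M$ lie in the line of $\mathfrak{so}(2,1)$ that kills $Y$. Then $\Ric$ is a multiple of $Y\otimes Y$, and so is nilpotent.

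Hence $\pm X$ are the only local parallel unit fields. Left translations close to the identity must then preserve $X$. So $X$ is the restriction of a left-invariant field, which is a contradiction.
\end{proof}

\section{Semi-direct extensions of the Abelian Lie group}\label{se:R3}

Let $\n=\R^3$ be an Abelian ideal of $\g$. Theorem~\ref{th:R3} follows from the two subsections below.

\subsection{Extensions with non-degenerate $\R^3$}
We may assume $A\neq0$, since otherwise the metric is flat. An isomorphic homothety allows us to multiply $A$ by any non-zero constant. By \eqref{eq:ext}, $\Ric=\ve Q\oplus(-\ve q)$ on $\n\oplus\R e$. So $\Ric-\mu$ is a derivation if and only if
\begin{equation}\label{eq:main}
[Q,A]=cA,\qquad\text{where } c=-q-\ve\mu.
\end{equation}
For $x,y\in\n$ the connection is given by
\begin{equation}\label{eq:conn}
\nabla_xe=Sx,\quad \nabla_xy=-\ve\la Sx,y\ra e,\quad \nabla_ex=-Kx,\quad\nabla_ee=0.
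\end{equation}
Hence $(\nabla_x\Ric)e=-\ve(Q+q)Sx$. Moreover, if $S\neq0$, the parallel left-invariant fields are the elements of
\[
Z=\ker S\cap\ker K=\ker A\cap\ker A^*.
\]
If $Z$ contains a non-null vector, then $G$ is reducible. On the other hand, Lemma~\ref{le:strict} shows that a solution of \eqref{eq:main} is strict provided that
\begin{equation}\label{eq:test}
(t,q)\neq(0,0),\qquad (Q+q)S\neq0,\qquad Z\text{ contains no non-null vector}.
\end{equation}

We need one fact about skew-adjoint operators in dimension three. Suppose that $K\neq0$ and let $k$ span its kernel. If $k$ is non-null, $K$ is an infinitesimal rotation or boost of $k^\perp$. If $k$ is null, $K$ is a single nilpotent Jordan block and maps $k^\perp$ onto $\R k$. In every case its minimal polynomial has degree three, so only polynomials in $K$ commute with $K$. The self-adjoint ones form the plane $\Span\{\Id,K^2\}$, which contains $k\otimes k$. Thus
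\begin{equation}\label{eq:comm}
T=T^*,\quad [T,K]=0\quad\Longrightarrow\quad T=\alpha+\beta\,k\otimes k\quad\text{for some }\alpha,\beta\in\R.
\end{equation}

\subsubsection*{Case 1: $c\neq0$}
Since $[Q,A^j]=jcA^j$, the operator $A$ is nilpotent. So $t=0$ and $Q=\frac12[A,A^*]$.

If $A=a\otimes b$ has rank one, then $\la a,b\ra=0$ and $[Q,A]=\la a,a\ra\la b,b\ra A$. So $a$ and $b$ are non-null. Their common normal in $\n$ is a non-null vector of $Z$, and $G$ is reducible.

Otherwise $A^2\neq0$. As $A$ raises the eigenvalues of the traceless operator $Q$ by $c$, these eigenvalues are $-c,0,c$. In a corresponding orthonormal eigenbasis, with $\ve_i=\la f_i,f_i\ra$, we have $Af_1=a_1f_2$, $Af_2=a_2f_3$ and $Af_3=0$. For such an operator
\[
2Q=\diag(-p_1,\,p_1-p_2,\,p_2),\qquad p_i=\ve_i\ve_{i+1}a_i^2,
\]
so \eqref{eq:main} holds exactly when $p_1=p_2=2c$. Hence $\ve_1=\ve_3=1$, and we may take $a_1=a_2>0$. If $e$ is timelike, $a_1=1$ gives (R.i). If $f_2$ is timelike, $a_1=\sqrt2$ gives (L.Ib.ii) in the basis
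\[
e_1=\tfrac1{\sqrt2}(f_1+f_3),\qquad e_2=\tfrac1{\sqrt2}(f_3-f_1),\qquad e_3=f_2.
\]
In both cases $q=2c$, $Q+q=\diag(c,2c,3c)$ and $Z=0$, so \eqref{eq:test} holds.

\subsubsection*{Case 2: $c=0$ and $[K,S]=0$}
Here $Q=-tS$, and \eqref{eq:main} holds automatically. We claim that the soliton is strict if and only if
\begin{equation}\label{eq:normal}
(t,q)\neq(0,0),\qquad S\text{ is not scalar},\qquad\ker S\text{ contains no non-null vector}.
\end{equation}

If one of the first two conditions fails, the metric is Einstein. Suppose that they hold and that $Sy=0$ with $y$ non-null. If $Ky=0$, then $G$ is reducible. If $Ky\neq0$, then \eqref{eq:comm} forces $S=\beta\,k\otimes k$, and $k$ is non-null because $(t,q)\neq(0,0)$. By \eqref{eq:conn} the non-degenerate plane field $\ker S$ is parallel. So $G$ is locally a product of surfaces, and hence locally symmetric.

Conversely, \eqref{eq:normal} implies \eqref{eq:test}. Indeed, suppose that $tS^2=qS$. If exactly one of $t,q$ vanished, we would get $S^2=0$ and thus $t=q=0$. So $S$ is a non-zero multiple of a self-adjoint projection. Its kernel is then non-degenerate, hence zero, and $S$ is scalar. This contradiction proves the claim.

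A self-adjoint operator on a Euclidean or Lorentzian three-space is either diagonal in an orthonormal basis or, up to a non-zero factor, has the matrix displayed in (L.Ib.i), (L.II.i) or (L.III), with unrestricted parameters \cite[pp.~261--262]{ON}. By \eqref{eq:comm}, $K=0$ unless $S-\alpha$ has rank one for some $\alpha\in\R$. We read off the solutions from the form of $S$.
\begin{itemize}
\item If $S$ is diagonal, \eqref{eq:normal} says that its eigenvalues are non-zero and not all equal. Distinct eigenvalues give (R.iii) and (L.Ia.iii). If there is a double eigenvalue, we scale it to $1$. Then $K$ is any skew-adjoint operator of the eigenplane, and a reflection changes its sign. This gives (R.ii), (L.Ia.i) and (L.Ia.ii).
\item If $S$ has the form (L.Ib.i), then $K=0$, $t=\eta+2\delta$ and $q=\eta^2+2\delta^2-2$. So \eqref{eq:normal} is the stated restriction on $(\eta,\delta)$.
\item If $S$ has the form (L.II.i), then \eqref{eq:normal} means $\eta_2\neq0$. Either $K=0$, which is (L.II.i), or $\eta_1=\eta_2$ and $\ker K=\R u_2$, which is (L.II.iii).
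\item If $S$ has the form (L.III), then $K=0$ and \eqref{eq:normal} means $\eta\neq0$.
\end{itemize}

\subsubsection*{Case 3: $c=0$ and $N=[K,S]\neq0$}
The self-adjoint operator $Q=N-tS$ commutes with $A$, hence with $A^*$, $S$, $K$ and $N$. In particular $Q$ has the form \eqref{eq:comm}, and
\[
[K,N]=tN.
\]

Suppose first that $t=0$. Then $[K,[K,S]]=0\neq[K,S]$, so $K$ is not semisimple and $k$ is null. Being traceless, $N=Q$ is a non-zero multiple of $k\otimes k$. As $S$ commutes with it, $Sk=\lambda k$ for some $\lambda$. So $S$ acts as $\lambda$ on $\n/k^\perp$ and, being traceless, as $-2\lambda$ on $k^\perp/\R k$. For $y\in\n$ orthogonal to $k$ and not in $\R k$ we get
\[
0=Ny=KSy-SKy=-3\lambda Ky,
\]
whence $\lambda=0$. Thus $Ak=A^*k=0$ and $Ay\in\R k$. By Lemma~\ref{le:wave} with $v=k$, the metric is a plane wave.

Suppose now that $t\neq0$. Then $N$ is nilpotent, and $t$ is a difference of two eigenvalues of $K$, so $K$ is a boost. In a suitable pseudo-orthonormal basis
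\[
K=\diag(\kappa,-\kappa,0),\qquad Q=-t\diag(\eta_1,\eta_1,\eta_2),\qquad S=\diag(\eta_1,\eta_1,\eta_2)+t^{-1}N.
\]
Since $N$ is nilpotent and commutes with $Q$, we have $t=2\eta_1+\eta_2$ and $q=2\eta_1^2+\eta_2^2$. If $\eta_1=\eta_2$, then $Q=-q$ and the metric is Einstein.

If $\eta_1\neq\eta_2$, then $N$ preserves $\Span\{u_1,u_2\}$ and kills $u_3$. After interchanging $u_1$ and $u_2$ if necessary, $[K,N]=tN$ says that $N$ is a multiple of $u_2\otimes u_2$ and that $t=-2\kappa$. Rescaling $A$ makes $t^{-1}N=u_2\otimes u_2$, and $A$ takes the form (L.II.ii).

Conversely, that matrix has $Q=-t\diag(\eta_1,\eta_1,\eta_2)$, which commutes with $A$. If $\eta_2=0$, then $u_3\in Z$ and $G$ is reducible. If $\eta_2\notin\{0,\eta_1,-2\eta_1\}$, then $Z\subset\R u_2$ and
\[
(Q+q)Su_1=\eta_2(\eta_2-\eta_1)Su_1\neq0,
\]
so \eqref{eq:test} holds.

\subsection{Extensions with degenerate $\R^3$}
We show that there are no strict solitons in this case. Write $\n=v^\perp$ with $v$ null, choose a null vector $e$ with $\la v,e\ra=1$, and put $w=[v,e]$. If $w\in\R v$, Lemma~\ref{le:wave} shows that $G$ is a plane wave. So assume that $w\notin\R v$, in which case $m=\frac12\la w,w\ra>0$.

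For $x\in\n$ we have $\ad_x=[x,e]\otimes v$, and $H\in\R v$. Apply \eqref{eq:ricci} with a basis consisting of $v$, $e$ and an orthonormal basis of their orthogonal complement. Only the middle term contributes on $\n\times\n$, through the pair $\{v,e\}$, and only the first term contributes to $\rho(v,e)$. The result is
\[
\rho(x,y)=-\tfrac12\la w,x\ra\la w,y\ra\quad(x,y\in\n),\qquad\rho(v,e)=m.
\]
Thus $\Ric$ preserves $\R v$ and $\n$. It acts as $m$ on $\R v$ and on $\g/\n$, and as $-\frac12w\otimes w$ on $\n/\R v$.

Suppose that $\D=\Ric-\mu$ is a derivation. Then $x\mapsto[x,e]$ raises the eigenvalues of $\D|_\n$ by $m-\mu$. In particular $\D w=2(m-\mu)w$, while $\D w\equiv(-m-\mu)w$ modulo $v$. Hence $\mu=3m$. So $\n$ has a basis $v,w,y$ of eigenvectors of $\D$, with eigenvalues $-2m,-4m,-3m$. As $-6m$ and $-5m$ are not eigenvalues, $[w,e]=[y,e]=0$. Therefore $y$ is spacelike, central, and orthogonal to $[\g,\g]=\R w$, and $G$ is reducible. This completes the proof of Theorem~\ref{th:R3}.\qed

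\section{Semi-direct extensions of the Heisenberg group}\label{se:H3}

A nilpotent four-dimensional Lie algebra has an Abelian ideal of codimension one. So, to prove Theorem~\ref{th:H3}, we may assume that $\n=\h_3$ is the nilradical of $\g$. Write $[x,y]=\omega(x,y)z$ for $x,y\in\n$, where $z$ spans the center of $\n$. If $\D=\Ric-\mu$ is a derivation, it takes values in $\n$. Being self-adjoint, it then vanishes on $\n^\perp$.

\subsection{Extensions with degenerate $\h_3$}
If $\n=v^\perp$ with $v$ null, a soliton has $\D v=0$ and hence $\rho(v,v)=0$. Since $\ad_v$ is nilpotent, Lemma~\ref{le:skew} with $y=v$ gives $[v,\n]\subset\R v$. The only one-dimensional ideal of $\h_3$ is its center, so $\R v=\R z$. By Lemma~\ref{le:wave}, $G$ is a plane wave.

\subsection{Extensions with non-degenerate $\h_3$}
An endomorphism $E$ of $\h_3$ is a derivation if and only if $Ez=\frac12(\tr E)z$. In particular $Az=\frac t2z$. By \eqref{eq:ext}, $\rho(x,e)=\frac12\omega(x,A^*z)$. So $\D e=0$ is equivalent to
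\[
\mu=-\ve q,\qquad A^*z\in\R z,
\]
which we assume from now on. Then $S$ and $K$ preserve $\R z$ and $P=\n\cap z^\perp$. Write $Sz=sz$, so that $Qz=-tsz$.

We compute $\Ric_\n$ from \eqref{eq:ricci}. If $z$ is null, $\Ric_\n=0$. If $z$ is non-null, we rescale the metric so that the bracket of an orthonormal basis of $P$ is a unit vector. Then $\Ric_\n$ equals $\frac\ve2$ on $P$ and $-\frac\ve2$ on $\R z$. In both cases $\Ric_\n$ commutes with $A$. Since $\D|_\n=\Ric_\n+\ve(Q+q)$, the metric is an algebraic Ricci soliton if and only if
\begin{equation}\label{eq:heis}
[Q,A]=0,\qquad \D z=\tfrac12(\tr\D)z.
\end{equation}

\subsubsection*{Case 1: $z$ is non-null}
Here $Kz=0$ and $s=\frac t2$, so the second equation in \eqref{eq:heis} reduces to $q=-\frac32$. Since $\tr S^2<0$, the operator $S|_P$ has non-real eigenvalues. Thus $P$ is Lorentzian, $\ve=1$, and $S$ has three distinct eigenvalues.

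The first equation gives $[Q,S]=0$, that is, $[[K,S],S]=0$. As $S$ is semisimple, $[K,S]=0$. Hence $K$ is a polynomial in $S$, so it is self-adjoint and must vanish. Conversely, $K=0$ implies $[Q,A]=0$.

The solutions are therefore the self-adjoint derivations with $\tr A^2=-\frac32$. Choose an orthonormal basis with $[e_1,e_3]=-e_2$ and $e_3$ timelike. These derivations then have the form (Ia-), since for that matrix
\[
\tr A^2=2(\gamma_1^2+\gamma_4^2-\gamma_1\gamma_4)-2\gamma_3^2.
\]
Changing the signs of $e_2$ and $e_3$ if necessary, we get $\gamma_3>0$.

The Ricci operator is not parallel. Indeed, for $0\neq x\in P$,
\[
(\nabla_x\Ric)e=-\D Sx=(tS+1)Sx\neq0,
\]
because $S|_P$ has no real eigenvalue.

\subsubsection*{Case 2: $z$ is null}
Now $\ve=1$, and $S$ and $K$ are triangular with respect to the flag $\R z\subset P\subset\n$. The diagonal of $S$ is $(s,b,s)$ for some $b$, so $t=2s+b$ and $q=2s^2+b^2$. From $Az=\frac t2z$ we get $Kz=\frac b2z$. The second equation in \eqref{eq:heis} reads $tb=q$, that is,
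\[
s(s-b)=0.
\]
If $b=0$, then $A$ and $\g$ would be nilpotent. So $b\neq0$ and $K$ is a boost.

Choose a pseudo-orthonormal basis with $u_2\in\R z$ and $K=\diag(-\frac b2,\frac b2,0)$. Rescaling $u_1,u_2$ reciprocally and choosing the sign of $u_3$, we arrange that $[u_1,u_3]=-u_2$. Since $Q$ commutes with $K$, it is diagonal. As $[K,S]$ has zero diagonal, $Q=-t\diag(s,s,b)$.

If $s=b$, then $Q=-q$ and the metric is Einstein. If $s=0$, then $Q=\diag(0,0,-b^2)$, so $A$ preserves $\Span\{u_1,u_2\}$ and $\R u_3$. With $\gamma_1=-\frac b2$ we obtain
\[
Au_1=\gamma_1u_1+\gamma_2u_2,\qquad Au_2=-\gamma_1u_2,\qquad Au_3=-2\gamma_1u_3,
\]
which is (II) with $\gamma_6=0$.

Conversely, this matrix has $Q=\diag(0,0,-4\gamma_1^2)$ and $\D=4\gamma_1^2\diag(1,1,0,0)$, so \eqref{eq:heis} holds. The Ricci operator is not parallel, since
\[
\la(\nabla_{u_1}\Ric)u_3,u_1\ra=-4\gamma_1^2\la[u_1,u_3],u_1\ra=4\gamma_1^2.
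\]
For $r\in\R$, the pseudo-orthonormal basis $u_1-ru_3-\frac{r^2}2u_2$, $u_2$, $u_3+ru_2$, $u_4$ has brackets (II) with parameters
\[
(\gamma_1,\gamma_2,\gamma_6)\quad\text{equal to}\quad(\gamma_1,\ \gamma_2-2r^2\gamma_1,\ r\gamma_1).
\]
So the metrics just found make up the whole family (II).

\medskip
It remains to verify the other hypotheses of Lemma~\ref{le:strict} in both cases. The eigenvalue $\mu$ of $\Ric$ is $\frac32$ or $-4\gamma_1^2$, so $\Ric$ is not nilpotent. The map $A$ is invertible on $\n/\R z$, so $[\g,\g]=\n$. In particular $\g$ has no Abelian ideal of codimension one. A parallel left-invariant field has closed dual form, so it is orthogonal to $[\g,\g]$ and is a multiple of $e$. But $\nabla_xe=Sx$ and $S\neq0$. Both families are therefore strict, and Theorem~\ref{th:H3} is proved.\qed

\begin{remark}
The proof shows that the parameter $\gamma_6$ in (II) can always be removed by a change of basis.
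\end{remark}

\section{The non-solvable and the affine Lie groups}\label{se:other}

The proof of Theorem~\ref{th:other} rests on the following form of the contracted Bianchi identity.

\begin{lemma}\label{le:trace}
If $\D=\Ric-\mu$ is a derivation, then $\tr(\D\ad_y)=0$ for all $y\in\g$.
\end{lemma}

\begin{proof}
The scalar curvature is constant, so $\D$ is divergence-free. This means that the map
\[
x\longmapsto(\nabla_x\D)y=(\nabla_{\D y}-\ad_{\D y}-\D\nabla_y+\D\ad_y)x
\]
is traceless. The first three terms are traceless, since $\nabla_{\D y}$ and $\nabla_y$ are skew-adjoint, $\D$ is self-adjoint, and $\ad_{\D y}=[\D,\ad_y]$.
\end{proof}

\subsection{Direct extensions of the simple Lie groups}
Let $\g=\mathfrak s\times\R$ with $\mathfrak s$ simple, and let $\pi$ be the projection onto the center along $\mathfrak s$. A derivation preserves both factors, so $\D=\ad_x+d\,\pi$ with $x\in\mathfrak s$ and $d\in\R$. By Lemma~\ref{le:trace}, $x$ lies in the kernel of the Killing form of $\mathfrak s$. Hence $x=0$.

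If the metric is not Einstein, then $d\neq0$, so $\pi$ is self-adjoint and the two factors are orthogonal. The three-dimensional factor has $\Ric=\mu$, and therefore constant curvature.

\subsection{The affine Lie groups}
Let $\K$ be the algebra $\C$ or $\R\times\R$. The two remaining Lie algebras are $\g=\K\oplus\K$ with
\[
[(a,b),(a',b')]=(0,ab'-a'b).
\]
The nilradical $\n=0\oplus\K$ equals $[\g,\g]$. It is also the kernel of the Killing form and the set of $\ad$-nilpotent elements.

Every derivation $E$ is inner. Indeed, $E$ takes values in $\n$, so after adding an inner derivation we may assume that it kills $(1,0)$. It then commutes with $\ad_{(1,0)}$, the projection onto $\n$, and so kills $\K\oplus0$. Thus it is $\K$-linear on $\n$, and equals some $\ad_{(a,0)}$.

Suppose that $\D=\ad_v\neq0$. Lemma~\ref{le:trace} gives $v\in\n$, so $\D\n=0$ and $\D^2=0$. The image of the self-adjoint operator $\D$ is therefore a null line, and it contains $v=[v,(-1,0)]$. Hence $v$ is null and $\n\subset\ker\D=v^\perp$. Moreover $\D H=0$, because $\la H,v\ra=\tr\ad_v=0$. As $S_v=\D$, formula \eqref{eq:ricci} and Lemma~\ref{le:trace} give
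\[
\mu\la v,x\ra=\rho(v,x)=-\tr(\D\ad_x)+\tfrac12\la\D H,x\ra=0\qquad(x\in\g).
\]
So $\mu=0$.

Choose $y\in\n^\perp\setminus\R v$. Since $\n^\perp\subset v^\perp=\ker\D$, the vector $y$ is spacelike, $[y,v]=0$ and $\rho(y,y)=0$. The operator induced by $\ad_y$ on $v^\perp/\R v$ takes values in the line $\n/\R v$, so it vanishes by Lemma~\ref{le:skew}. Then $\ad_y$ is nilpotent and $y\in\n\cap\n^\perp$, which is impossible for a spacelike vector. Thus $\D=0$, and Theorem~\ref{th:other} is proved.\qed

\section{Final remarks}\label{se:final}

We close with the existence theorem quoted in the introduction.

\begin{theorem}[\cite{GRV}]
Every simply connected Lie group of dimension four has a left-invariant Lorentzian metric satisfying the Ricci soliton equation.
\end{theorem}

\begin{proof}
Suppose that $\g$ has a nilpotent ideal $\n$ of codimension one. If $\n=\h_3$, let $v$ span its center. If $\n=\R^3$, let $v\in\n$ be a real eigenvector of $\ad_e$, where $e\notin\n$. Any Lorentzian inner product with $v^\perp=\n$ satisfies the hypotheses of Lemma~\ref{le:wave}, and so is an algebraic Ricci soliton with $\mu=0$.

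On $\mathfrak s\times\R$ take the product of a multiple of the Killing form and a metric on $\R$, with signs chosen to give Lorentzian signature. The first factor is Einstein, say with constant $\mu$, and $\Ric-\mu=-\mu\pi$ is a derivation.

The group of $\aff(\R)$ carries the left-invariant metrics $ds^2\pm e^{2s}dx^2$, both with $\Ric=-\Id$. Their product is a Lorentzian Einstein metric on the group of $\aff(\R)\times\aff(\R)$.

Finally, the group of $\aff(\C)$ is $\C^2$ with the product
\[
(\zeta,w)(\zeta',w')=(\zeta+\zeta',w+e^\zeta w').
\]
With $\zeta=s+i\theta$, the metric $g=ds^2+e^{-2s}|dw|^2-d\theta^2$ is left-invariant. It is the product of hyperbolic three-space and a timelike line, so $\rho=-2(g+d\theta^2)$. Hence $\mathcal L_Xg+\rho=-2g$ for $X=-\theta\,\partial_\theta$.
\end{proof}

\end{document}
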